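\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\sU}{\mathsf U}
\newcommand{\sV}{\mathsf V}
\newcommand{\one}{\mathbf 1}

\title[Boundary layer expansions: large data and sharp decay]
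{Boundary Layer Expansions for the Stationary Navier--Stokes Equations:
Large Data and Sharp Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct the Euler--Prandtl expansion for the 2D stationary Navier--Stokes
equations over a plate, to any order and globally in $x$, for inflow data of
arbitrary size. Iyer and Masmoudi did this for data close to the Blasius profile
$u_*$, with decay $x^{-1/4+}$ for the boundary layer correctors. We show that
every corrector is an explicit multiple of $(\log x)\,\p_xu_*$ plus $O(x^{-1})$.
This gives the optimal rate $x^{-1}\log x$ and an exact criterion for the
logarithm to appear. For the leading layer we prove convergence to $u_*$ at rate
$x^{-1}$ whenever the velocity defect has a finite first moment, which is also
necessary for defects of one sign. After an explicit shift of origin we obtain a
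faster rate, again optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathbf u(x,Y)$ describe a steady viscous flow in the quadrant $x,Y>0$:
\begin{equation}\label{NS}
\mathbf u\cdot\nabla\mathbf u+\nabla P=\eps\Delta\mathbf u,\qquad
\operatorname{div}\mathbf u=0,\qquad \mathbf u|_{Y=0}=0,\qquad
\mathbf u|_{Y=\infty}=(1,0).
\end{equation}
Put $\delta=\sqrt\eps\in(0,1]$ and $y=Y/\delta$, and divide the vertical velocity
by $\delta$. In these variables a divergence-free field $[\bar u,\bar v]$ with
pressure $\bar P$ solves the momentum equations up to the errors
\begin{equation}\label{errors}
F_R=\bar u\bar u_x+\bar v\bar u_y+\bar P_x-\Delta_\eps\bar u,\qquad
G_R=\bar u\bar v_x+\bar v\bar v_y+\eps^{-1}\bar P_y-\Delta_\eps\bar v,
\end{equation}
where $\Delta_\eps=\p_y^2+\eps\p_x^2$. At leading order one finds Prandtl's
equation for $[u^0,v^0]=[\Psi_y,-\Psi_x]$,
\begin{equation}\label{Pr}
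\Psi_y\Psi_{xy}-\Psi_x\Psi_{yy}-\Psi_{yyy}=0,\quad
\Psi|_{y=0}=\Psi_y|_{y=0}=0,\quad u^0|_{y=\infty}=1,\quad u^0|_{x=0}=U^0 .
\end{equation}

Iyer and Masmoudi \cite{IM1} continued this approximation to high order on the
whole quadrant, assuming that $U^0$ is a small perturbation of the Blasius
profile. This paper removes that assumption and finds the true decay rate of the
terms in the expansion.

\subsection{Asymptotic Expansion and Datum}

Fix $N\ge2$. The approximate solution is
\begin{equation}\label{expansion}
\bar u=1+\sum_{i=0}^N\delta^iu^i_p+\sum_{i=1}^N\delta^iu^i_E+\delta^{N+1}u^c,
\qquad
\bar v=\sum_{i=0}^N\delta^iv^i_p+\sum_{i=1}^N\delta^{i-1}v^i_E+\delta^Nv^c .
\end{equation}
The Prandtl layers depend on $(x,y)$, with $u^0_p=u^0-1$ and
$v^i_p=\int_y^\infty\p_xu^i_p$. The Euler layers and the cutoff field $[u^c,v^c]$
depend on $(x,Y)$. The cutoff field restores the wall condition after the last
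layer.

The Euler data are prescribed as in \cite{IM1}. For $1\le i\le N$ one chooses a
smooth extension $g_i$ of $-v^{i-1}_p(\cdot,0)$ to $\mathbb R$ that vanishes near
$-\infty$, and sets
\begin{equation}\label{Cauchy}
(u^i_E-\ii v^i_E)(x,Y)=\frac1\pi\int_{\mathbb R}\frac{g_i(s)\,ds}{x+\ii Y-s},
\qquad e_i(x):=u^i_E(x,0).
\end{equation}
Thus $v^i_E$ is the harmonic extension of $g_i$. The $i$-th Prandtl layer is
determined by its datum $U^i=u^i_p|_{x=0}$ and by the following problem for
$\Phi^i=\int_0^y(u^i_p+e_i)$:
\begin{equation}\label{layer}
\cL\Phi^i=e_i'+F_i,\qquad \Phi^i_y|_{y=0}=0,\qquad u^i_p|_{y=\infty}=0 .
\end{equation}
Here
\[
\cL\phi=\Psi_y\phi_{xy}+\phi_y\Psi_{xy}-\Psi_x\phi_{yy}-\phi_x\Psi_{yy}-\phi_{yyy}
\]
is the linearization of \eqref{Pr}, and $F_i$, given in \eqref{Fi}, depends on
earlier layers. Our profiles are independent of $\eps$. Those of \cite{IM1} also
absorb some terms of higher order in $\eps$.

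\subsection{Asymptotics as $x\to\infty$}

Write $t=1+x$ and $z=y/\sqrt t$. The Blasius function solves
\[
f'''+\tfrac12ff''=0,\qquad f(0)=f'(0)=0,\qquad f'(\infty)=1 .
\]
Recall that $f''$ is positive with Gaussian decay. The function $q=zf'-f$
increases from $0$ to $\beta=\int_0^\infty(1-f')$. The Blasius solutions are
$u_*^{x_0}=f'(y/\sqrt{x+x_0})$. We put
\[
u_*=u_*^1=f'(z),\qquad \Psi_*=\sqrt t\,f(z),\qquad
v_{*p}=\int_y^\infty\p_xu_*=\frac{q(z)-\beta}{2\sqrt t}.
\]
Three positive constants govern the behavior downstream:
\begin{equation}\label{constants}
J=\int_0^\infty f(1-f'),\qquad
\Gamma=\frac14\int_0^\infty f(\beta^2-q^2),\qquad
\mu=\inf_{B\in C_c^\infty(0,\infty)}
\frac{\int_0^\infty (B')^2/(f'f'')}{\int_0^\infty B^2/f''}.
\end{equation}
We shall see that $0<\mu<1$. Numerically $\Gamma\approx1.659$, and $1+\mu$ is the
second exponent of Libby and Fox \cite{LF}, about $1.887$. These values are not
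used in the proofs. To each Euler layer we attach its \emph{flux}
\begin{equation}\label{flux}
m_i=\frac1\pi\int_{\mathbb R}
\Big(g_i(s)-\one_{i=1}\one_{s>-1}\frac{\beta}{2\sqrt{1+s}}\Big)\,ds .
\end{equation}
The integral will be shown to converge. It can be given any real value by the
choice of $g_i$ on $s<0$.

\subsection{Main Theorems}

We write $g\in\cS^\alpha$, respectively $g\in\cE^\alpha$, if $g$ is smooth on the
closed quadrant and, for all $j,k,M\ge0$,
\[
|\p_x^k\p_y^jg|\lesssim t^{\alpha-k-j/2}\langle z\rangle^{-M},
\qquad\text{respectively}\qquad
|\p_x^k\p_Y^jg|\lesssim(t+Y)^{\alpha-k-j}.
\]

\begin{theorem}[Approximate solution for large data]\label{main}
Let $N\ge2$. Assume:
\begin{enumerate}
\item $U^0>0$ on $(0,\infty)$ and $U^0(0)=0<\p_yU^0(0)$;
\item $U^0-1,U^1,\dots,U^N$ are Schwartz functions on $[0,\infty)$, compatible at
the corner in the sense of Definition \ref{compat};
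\item the Euler layers are given by \eqref{Cauchy}, with any choice of the
extensions.
\end{enumerate}
Then all layers exist for $x\ge0$ and are determined by these data. For
$1\le i\le N$ and every $0<\eta\le\frac14$,
\begin{align}
&u^0-u_*\in\cS^{-1},&& v^0_p-v_{*p}\in\cS^{-3/2},\label{m0}\\
&u^i_p-c_i(\log t)\,\p_xu_*\in\cS^{-1},&&
v^i_p-c_i(\log t)\,\p_xv_{*p}\in\cS^{-3/2},\label{mi}
\end{align}
where
\begin{equation}\label{ci}
c_i=2(1+J)\,m_i-\Gamma\,\one_{i=2},
\end{equation}
and
\begin{equation}\label{mE}
u^i_E-\ii v^i_E+\one_{i=1}\frac{\ii\beta}{2\sqrt{t+\ii Y}}-\frac{m_i}{t+\ii Y}
\in\cE^{-3/2+\eta}.
\end{equation}
The field \eqref{expansion} is divergence free and vanishes at $y=0$. For a
suitable $\bar P$ and all $j,k,M$, uniformly in $\eps$,
\begin{equation}\label{mR}
|\p_x^k\p_y^jF_R|+\sqrt\eps\,|\p_x^k\p_y^jG_R|\lesssim
\eps^{\frac{N+1}2}\,t^{-\frac52+\eta-k-\frac j2}
\big(\langle z\rangle^{-M}+\one_{Y\le2t}\big).
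\end{equation}
\end{theorem}

No smallness, monotonicity or concavity is assumed, and $U^0$ may exceed $1$. The
table compares the bounds with those of \cite[Theorem 1.1]{IM1}, where
$\sigma_*=10^{-4}$.
\[
\begin{array}{l|c|c}
&\text{\cite{IM1}, near Blasius}&\text{Theorem \ref{main}}\\ \hline
u^0-u_*&t^{-1/4+\sigma_*}&t^{-1}\\
u^i_p,\ i\ge1&t^{-1/4+\sigma_*}&t^{-1}(1+\log t)\\
v^i_p,\ i\ge1&t^{-3/4+\sigma_*}&t^{-3/2}(1+\log t)\\
u^i_E,\,v^i_E,\ i\ge2&t^{-1/2}&(t+Y)^{-1}\\
\text{weight $t^s$ on the error in }L^2_{xy}&s=11/20&\text{any }s<3/2
\end{array}
\]
For the last line, \eqref{mR} gives the bound $\eps^{N/2+1/4}$ with the weight
$t^{s+k+j/2}$.

\begin{remark}[Optimality]
Since $\p_xu_*=-zf''(z)/(2t)$, we have $\|u^i_p\|_{L^\infty_y}\asymp t^{-1}\log t$
for large $t$ if and only if $c_i\ne0$. For each $i$ this fails for exactly one
value of the flux. In particular, if $m_2=0$, the logarithm is present in $u^2_p$
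whatever the data $U^0,U^1,U^2$ are. If $c_i=0$, the rate $t^{-1}$ cannot be
improved in general: adding a multiple of $\p_xu^0|_{x=0}$ to $U^i$ preserves its
compatibility and adds the same multiple of $\p_xu^0$ to $u^i_p$. The example
$u^0=u_*^2$ shows that \eqref{m0} is sharp, and \eqref{mE} displays the leading
Euler terms.
\end{remark}

For the leading layer much less is needed. Call $U^0$ an \emph{Oleinik datum} if
it satisfies (1), belongs to $C^{2,\alpha}([0,\infty))$ for some $\alpha>0$, tends
to $1$ at infinity, and $\p_y^2U^0=O(y^2)$ at $0$. By \cite[Theorem 2.1.1]{OS},
\eqref{Pr} then has a global classical solution. On each strip $0\le x\le X$, the
function $u^0$ is bounded, continuous, positive for $y>0$, comparable to $y$ near
the wall, and tends to $1$ as $y\to\infty$.

\begin{theorem}[Leading layer]\label{lead}
Let $U^0$ be an Oleinik datum.
\begin{enumerate}
\item[(a)] Suppose $\int_0^\infty y|1-U^0|\,dy<\infty$, and set
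\[
x_0=2\int_0^\infty\Psi(0,y)\,U^0(1-U^0)\,dy .
\]
Then $x\|u^0-u_*^{x_0}\|_{L^\infty_y}\to0$. In particular
$\|u^0-u_*\|_{L^\infty_y}=O(x^{-1})$.
\item[(b)] If $1-U^0$ has one sign near infinity and
$\int_0^\infty y|1-U^0|\,dy=\infty$, then $x\|u^0-u_*\|_{L^\infty_y}\to\infty$.
\item[(c)] If $|1-U^0|\lesssim y^{-4}$, then for all $j,k$, as $x\to\infty$,
\[
\|\p_x^k\p_y^j(u^0-u_*^{x_0})\|_{L^\infty_y}=O(x^{-1-\mu-k-j/2}).
\]
For $j=k=0$ one cannot replace $O$ by $o$, even for data as in Theorem \ref{main}.
\end{enumerate}
\end{theorem}

\begin{remark}
Like the main theorem of \cite{IM1}, Theorem \ref{main} concerns the approximate
solution. We do not prove that an exact solution of \eqref{NS} stays close to it.
Near Blasius, that question is the subject of \cite{IM2}. We also work with smooth
data, and do not count the derivatives and weights needed for a given estimate.
\end{remark}

\subsection{Existing Literature}

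Serrin \cite{Se} proved that $u^0-u_*\to0$. Rates close to $x^{-1/2}$ were
obtained by Iyer \cite{Iy} for small perturbations, and by Wang and Zhang
\cite{WZ2} for data with Gaussian tails. Jia, Lei and Yuan \cite{JLY} reached
$x^{-1}$ in $L^\infty$, either for small perturbations or under the conditions
$0\le U^0\le1$ and $|1-U^0|\lesssim y^{-4}$. Gao and Zhao \cite{GZ} obtained
$x^{-1}$ for Gaussian tails, and the corresponding rates for derivatives when the
datum is in addition concave or close to Blasius. Theorem \ref{lead} requires none
of these size or shape conditions, locates the threshold for the rate $x^{-1}$,
and goes beyond that rate. Smoothness of $u^0$ up to the wall is due to Guo and
Iyer \cite{GI} and to Wang and Zhang \cite{WZ1}. We need a scale-invariant
version, which we prove.

The correctors were constructed for small $x$ in \cite{GI}, and globally in
\cite{IM1}. We know of no earlier global construction for large data, and of no
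improvement of the corrector estimates in \cite{IM1}.

Several of our conclusions have formal antecedents. The downstream eigenfunctions
were studied by Stewartson \cite{St} and by Libby and Fox \cite{LF}. The use of an
integral invariant to select the origin goes back at least to Ting and Chen
\cite{TC}. A logarithm at order $\eps$ was predicted for the semi-infinite plate
by Goldstein \cite{Go} and Imai \cite{Im}; see \cite{VD}. As for methods, the
first moment and the twice integrated equation are standard tools for the porous
medium equation \cite{Pe,KV,Va}, and Step 3 of Lemma \ref{wall} adapts a boundary
argument of Krylov \cite{Kr}. Unlike \cite{IM1}, we use von Mises variables, and
then transfer the estimates back to $(x,y)$.

\subsection{Notational Conventions}

Constants may depend on the data and on the indices, but never on $\eps$. We fix a
smooth decreasing function $\chi$, equal to $1$ on $[0,1]$ and to $0$ on
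$[2,\infty)$, and put $\vartheta=1-\chi$. For a smooth function of $x\ge0$,
$g\in\cT^\alpha$ means $|\p_x^kg|\lesssim t^{\alpha-k}$ for all $k$. The class
$\cM^\alpha$ is defined like $\cS^\alpha$, with a fixed positive power of
$\langle z\rangle$ in place of $\langle z\rangle^{-M}$. Thus
$\cM^\alpha\cS^{\alpha'}\subset\cS^{\alpha+\alpha'}$.

The von Mises variable is $\psi$. We put $\xi=\psi/\sqrt t$ and
$\omega_M=\min(\xi,\xi^{-M})$. For a function of $(x,\psi)$,
\[
g=\cO(\Lambda)\quad\text{means}\quad
|\p_x^k\p_\psi^jg|\lesssim t^{-k}\min(\psi,\sqrt t)^{-j}\Lambda
\quad\text{for all }j,k .
\]
We use the same notation with $y$ in place of $\psi$. The interior Harnack,
H\"older and Schauder estimates for uniformly parabolic equations \cite{Li} are
used freely.

\subsection{Overview of Strategy}

In von Mises variables \eqref{Pr} is the porous medium equation. If a perturbation
is integrated twice in $\psi$, the result solves $Z_x-aZ_{\psi\psi}=S$ with $a>0$.
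There is no zeroth-order term, so the maximum principle applies whatever the size
or shape of the background. A bound on $Z$ gives decay $t^{-1}$ for
$Z_{\psi\psi}$, by scaling. The only resonant quantity is the moment
$\int\Psi F\,dy$ of the forcing. We remove it exactly, using a multiple of the
translation mode $\Psi_x$, and this produces the logarithm.

Section \ref{s:lin} contains the linear theory and Section \ref{s:nl} treats
$u^0$. The induction is carried out in Section \ref{s:ind}, and the error is
estimated in Section \ref{s:fin}. Section \ref{s:bg} records consequences for
$\bar u$. The equations for the layers are derived in Appendix \ref{app}.

\section{Abstract Linearized Prandtl Equations}\label{s:lin}

\subsection{Formulation and Good Variables}

Let $\Psi$ be any stream function that vanishes at the wall and has $\Psi_y>0$ for
$y>0$. Define $a$ and $w=a^2$ by $a(x,\Psi(x,y))=\Psi_y(x,y)$. The chain rule gives
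\begin{equation}\label{vM}
\Psi_y\Psi_{xy}-\Psi_x\Psi_{yy}-\Psi_{yyy}
=a\big(a_x-\tfrac12w_{\psi\psi}\big)=\tfrac12\cH_aw,
\qquad \cH_a:=\p_x-a\p_\psi^2 .
\end{equation}
Now let $\Psi$ solve \eqref{Pr}. The variation of $a$ at fixed $\psi$ along
$\Psi+s\phi$ is $h=u^0(\phi/u^0)_y$. Differentiating \eqref{vM} at $s=0$, where
both sides vanish, we get
\begin{equation}\label{linvM}
\cL\phi=a\big(h_x-(ah)_{\psi\psi}\big).
\end{equation}
Hence $\cL\phi=F$ holds if $h=Z_{\psi\psi}$, $\cH_aZ=S$ and $S_{\psi\psi}=F/a$.
Direct computation also gives, for functions $\sigma(x)$ and $e(x)$,
\begin{equation}\label{modes}
\cL(\sigma\Psi_x)=\sigma'u^0_{yy},\qquad
\cL(e\Psi)=e'\big((u^0)^2-\Psi u^0_y\big)+e\,u^0_{yy}.
\end{equation}
When $u^0-1\in\cS^0$, integration by parts yields
\begin{equation}\label{half}
\int_0^\infty\Psi u^0_{yy}\,dy=-\tfrac12 .
\end{equation}

We call a coefficient $a$ \emph{admissible} if $a\asymp\omega_0^{1/2}$ and
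$a=\cO(\omega_0^{1/2})$.

\begin{lemma}\label{change}
Suppose that either $\Psi_y\asymp\min(z,1)$ and $\Psi_y-1\in\cS^0$, or $a$ is
admissible and $a-1=\cO(\xi^{-2})$ for $\xi\ge1$. Then $\xi\asymp\min(z^2,z)$, and
the symbol $\cO$ has the same meaning in the two coordinate systems.
\end{lemma}

\begin{proof}
Rescale so that $t\asymp1$. In the first case, $\Psi=\cO(y^2)$ and
$y\Psi_y\asymp\Psi\asymp y^2$ near the wall. Away from the wall, $\Psi-y=\cO(1)$
and $\Psi_y\asymp1$. In the second case the corresponding facts hold for the
inverse map $y=\int_0^\psi a^{-1}$. So the map $(x,\log y)\mapsto(x,\log\psi)$
near the wall, the map $(x,y)\mapsto(x,\psi)$ away from it, and their inverses
have bounded derivatives of every positive order.
\end{proof}

\subsection{Regularity at the Wall}

\begin{lemma}\label{wall}
Let $I$ be a bounded interval. Let $V$ be continuous on $I\times[0,2]$ and smooth
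for $\psi>0$, with $V(x,0)=0$ and $|V|\le K$. Suppose that
\[
\cP V:=a^{-1}V_x-V_{\psi\psi}=H,\qquad a\asymp\sqrt\psi,\qquad
|\p_x^k(\psi\p_\psi)^jH|\lesssim K\psi^{-1/2}\quad\text{for all }j,k .
\]
Assume either {\rm(i)} $|\p_x^k(\psi\p_\psi)^ja|\lesssim\sqrt\psi$ for all $j,k$,
or {\rm(ii)} $a=\sqrt V$ and $K\asymp1$. Then
$|\p_x^k(\psi\p_\psi)^jV|\lesssim K\psi$ for all $j,k$, when $\psi\le1$ and $x$
stays away from the left endpoint of $I$. The constants depend only on that
distance and on the constants in the hypotheses.
\end{lemma}

\begin{proof}
We may assume $K\asymp1$. Each step shrinks the domain slightly, and we do not
record this.

\emph{Step 1: barriers.} Let $g$ be continuous, smooth for $\psi>0$, and zero at
$\psi=0$. Let $\gamma>0$. We claim that
\begin{align}
|g|\lesssim1,\quad|\cP g|\lesssim\psi^{-1/2}
&\quad\Longrightarrow\quad|g|\lesssim\psi,\label{B1}\\
|g|\lesssim\psi^{-1/2},\quad|\cP g|\lesssim\psi^{-1}+\psi^{\gamma-2}|g|
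&\quad\Longrightarrow\quad|g|\lesssim\psi^{1/2}.\label{B2}
\end{align}
In \eqref{B2} we assume that $g/\sqrt\psi$ is bounded, but the constant does not
depend on that bound. Let $\theta(x)$ be a cutoff vanishing at the left endpoint.
For \eqref{B1}, compare $\theta g$ with multiples of $2\psi-\psi^{3/2}$, using
$\cP(2\psi-\psi^{3/2})=\frac34\psi^{-1/2}$. For \eqref{B2}, let
$\Lambda=\sup_{\psi\le r}|\theta g|/\sqrt\psi$. Then
$|\cP(\theta g)|\le C(1+r^\gamma\Lambda)\psi^{-3/2}$ for $\psi\le r$. Since
$\cP\sqrt\psi=\frac14\psi^{-3/2}$, comparison gives
$\Lambda\le C_r+Cr^\gamma\Lambda$. Now take $r$ small.

\emph{Step 2: interior estimates.} Write $g\preceq\psi^s$ if
$|(\psi^{3/2}\p_x)^n(\psi\p_\psi)^jg|\lesssim\psi^s$ for all $n,j$. By \eqref{B1},
$|V|\lesssim\psi$. Consider the rescaled function
\begin{equation}\label{resc}
r^{-1}V(x_1+r^{3/2}x,r\psi).
\end{equation}
It solves an equation of the same form, with source $O(r^{1/2}\psi^{-1/2})$. This
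equation is uniformly parabolic on $\psi\asymp1$. The Schauder estimates, preceded
in case (ii) by the H\"older estimate, give $V\preceq\psi$.

\emph{Step 3: a gain in case} (ii). Let $\ell_\pm$ be the supremum and infimum of
$V/\psi$ on $(x_1-r^{3/2},x_1]\times(0,r)$, and let $o(r)=\ell_+-\ell_-$. Pass to
the variables \eqref{resc}. One of the nonnegative functions $V-\ell_-\psi$ and
$\ell_+\psi-V$ is at least $o(r)/4$ at $(-\frac34,\frac12)$. Call it $g$. Set
\[
g_0=\psi\big(x+\tfrac14+\Lambda\psi^{3/2}\big),
\]
with $\Lambda$ so large that $\cP g_0\le0$. Fix $r_0\le\frac14$ with
$\Lambda r_0^{3/2}\le\frac14$. By Harnack's inequality, $g\ge c\,o(r)-Cr^{1/2}$ on
$[-\frac12,0]\times\{r_0\}$. On this segment $g_0\le1$, while $g_0\le0$ for
$x=-\frac12$ and $\psi\le r_0$. The maximum principle gives
\[
g\ge c\,o(r)\,g_0-C'r^{1/2}(2\psi-\psi^{3/2})
\quad\text{on }[-\tfrac12,0]\times[0,r_0].
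\]
Since $g_0\ge\psi/8$ for $x\ge-\frac18$, we obtain
$o(r_0r)\le(1-c/8)\,o(r)+Cr^{1/2}$. Hence $o(r)\lesssim r^\gamma$ for some
$\gamma\in(0,\frac12)$. Interior estimates for $V-\ell_-\psi$ now give
\begin{equation}\label{gain}
|V_x|\lesssim\psi^{\gamma-1/2}.
\end{equation}

\emph{Step 4: induction.} Put $V_l=\p_x^lV$, and suppose that $V_l\preceq\psi$ for
$l\le k$. Then $\p_x^l(a^{-1})\preceq\psi^{-1/2}$ for $l\le k$, and
\[
\cP V_k=H_k:=\p_x^kH-\sum_{l=1}^k\binom kl\p_x^l(a^{-1})\,V_{k+1-l}.
\]
Also $\mathcal N(\psi):=\sup_x|V_{k+1}|\lesssim\psi^{-1/2}$. Let $\p^s$ be the
backward difference quotient in $x$ with step $s$, and let $g=\p^sV_k$. Then
$|g|\le\mathcal N$, the quotient $g/\psi$ is bounded for fixed $s$, and
\[
\cP g=\p^sH_k-\p^s(a^{-1})\,V_{k+1}(x-s,\psi).
\]
In case (i), and in case (ii) with $k\ge1$, this gives
$|\cP g|\lesssim\psi^{-1/2}(1+\mathcal N)$. Indeed, in case (ii) the only new
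coefficient is $\p_x^{k+1}(a^{-1})=O(\psi^{-1/2}+\psi^{-3/2}\mathcal N)$, and it
is multiplied by $V_1=O(\psi)$. In case (ii) with $k=0$ we have instead
$|\cP g|\lesssim\psi^{-1/2}+\psi^{-3/2}\mathcal N|g|$, and \eqref{gain} is
available.

In every case \eqref{B2} applies uniformly in $s$, and gives
$\mathcal N\lesssim\psi^{1/2}$. With this information \eqref{B1} applies, and
gives $\mathcal N\lesssim\psi$. Finally, $H_{k+1}$ can be written as
$k_1V_{k+1}+k_2$ with $k_1\preceq\psi^{-2}$ and $k_2\preceq\psi^{-1/2}$. Interior
estimates then give $V_{k+1}\preceq\psi$.
\end{proof}

\begin{corollary}\label{reg}
Let $a$ be admissible and $M\ge0$. Let $Z$ be continuous, smooth for $\psi>0$, and
zero at $\psi=0$. Suppose that on $T/2\le t\le T$
\[
|Z|\le K\langle\xi\rangle^{-M},\qquad
\cH_aZ=\cO(Kt^{-1}\langle\xi\rangle^{-M}).
\]
Then $Z=\cO(K\omega_M)$ at $t=T$, uniformly in $T$ and $K$. The ratio $1/2$ may be
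replaced by any fixed number less than $1$.
\end{corollary}

\begin{proof}
Rescale $(t,\psi)$ by $(T,\sqrt T)$. Use Lemma \ref{wall}(i) near the wall, and
Schauder estimates on unit boxes elsewhere.
\end{proof}

\subsection{Decay Estimates}

For bounded $a>0$, the maximum principle for $\cH_a$ holds among bounded
continuous functions on strips $[X,X']\times[0,\infty)$. To see this, add a small
multiple of $\psi+x$.

\begin{lemma}\label{barrier}
Let $M\ge1$, and let $a\asymp\omega_0^{1/2}$ be continuous. There are $\nu_0>0$
and a function $b(\xi)\asymp\omega_M$ such that
\[
\cH_a(t^{-\nu}b)\gtrsim t^{-1-\nu}\omega_M\qquad\text{for }0\le\nu\le\nu_0 .
\]
\end{lemma}

\begin{proof}
It suffices to arrange that $-ab''-\frac\xi2b'\gtrsim\omega_M$. Take $R\ge1$ with
$R^2\ge4(M+1)\sup a$. Let $b_1=\xi^{-M}$ for $\xi\ge R$, and continue $b_1$ to
$[0,R]$ by its tangent line. Then $b_1$ satisfies the inequality. Put
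\[
b=b_1-b_1(0)(1-\xi/r)_+^3 .
\]
For $\xi<r$ the new term contributes
\[
b_1(0)\Big(1-\frac\xi r\Big)
\Big(\frac{6a}{r^2}-\frac{3\xi}{2r}\Big(1-\frac\xi r\Big)\Big).
\]
This is nonnegative for small $r$, because $a\gtrsim\sqrt\xi$. Moreover $b(0)=0$
and $b\asymp\omega_M$. The function $b$ is $C^1$, and at $\xi=R$ the inequality
holds for both one-sided second derivatives. This is enough for comparison.
\end{proof}

\begin{proposition}\label{linear}
Let $\Psi$ solve \eqref{Pr}, with $u^0\asymp\min(z,1)$ and $u^0-1\in\cS^0$. Let
$F\in\cS^{-2}$. The problem
\[
\cL\phi=F,\qquad\phi|_{y=0}=\phi_y|_{y=0}=0,
\]
with a compatible Schwartz datum for $\phi_y$, has a unique smooth solution such
that $\phi_y$ is Schwartz in $y$, smoothly in $x$. It satisfies
\begin{equation}\label{linest}
\phi_y-\sigma\,u^0_x\in\cS^{-1},\qquad
\sigma(x)=-2\int_0^x\mathfrak m,\qquad
\mathfrak m(x)=\int_0^\infty\Psi F\,dy .
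\end{equation}
\end{proposition}

\begin{proof}
Subtract the function given by Lemma \ref{Borel}, cut off to $x\le1$. This changes
$\sigma$ by an element of $\cT^0$, which does not affect \eqref{linest}. So we may
assume that the datum is zero and that $F$ vanishes to infinite order at $x=0$.
Extend $F$ and $\sigma$ by zero to $x<0$. By Lemma \ref{change}, $a$ is
admissible. We extend it slightly to $x<0$ as an admissible coefficient.

We seek $\phi=\sigma\Psi_x+\hat\phi$. By \eqref{modes}, we need
$\cL\hat\phi=\hat F:=F+2\mathfrak m\,u^0_{yy}$. Here $\hat F\in\cS^{-2}$, and
$\int\Psi\hat F\,dy=0$ by \eqref{half}. Therefore
\[
S(x,\psi)=\int_\psi^\infty(\psi'-\psi)\,\frac{\hat F}{a}(x,\psi')\,d\psi'
\]
vanishes at $\psi=0$. It follows that $S=\cO(t^{-1}\omega_M)$ for every $M$.

Solve $\cH_aZ=S$ on $1/n<\psi<n$ with zero initial and boundary values.
Lemma \ref{barrier} gives $|Z|\lesssim\omega_M$, uniformly in $n$. By interior
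estimates, a subsequence converges to a solution on the half-line. It obeys the
same bounds and vanishes for $x\le0$. Corollary \ref{reg} gives $Z=\cO(\omega_M)$.
Hence, for every $M$,
\[
h:=Z_{\psi\psi}=\frac{Z_x-S}a=\cO\big(t^{-1}\min(z,z^{-M})\big).
\]
Set $\hat\phi=u^0\int_0^yh/u^0$. By \eqref{linvM}, $\cL\hat\phi=\hat F$. Also
\[
\hat\phi_y=h+u^0_y\int_0^y\frac h{u^0}=\cO\big(t^{-1}\min(z,z^{-M})\big).
\]
This gives the bounds of $\cS^{-1}$ for $z\ge1$. For $z\le1$ it gives
\[
|\p_x^k\p_y^j\hat\phi|\lesssim t^{-1/2-k-j/2}\qquad\text{for all $k$ and }j\le2 .
\]
The equation expresses $\hat\phi_{yyy}$ through terms with at most two
$y$-derivatives, so this bound extends to all $j$ by induction. This proves
\eqref{linest}.

For uniqueness, suppose that $F$ and the datum vanish, and let
$h=u^0(\phi/u^0)_y$. By \eqref{linvM}, $Z=\int_0^xah\,dx'$ satisfies
$Z_{\psi\psi}=h$ and $\cH_aZ=0$. It is bounded on strips and has zero initial and
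boundary values. So $Z=0$, and then $\phi=0$.
\end{proof}

\section{Nonlinear Prandtl Layer, $i=0$}\label{s:nl}

In this section $U^0$ is an Oleinik datum, and $a$, $w=a^2$ are the von Mises
functions of $u^0$. By \eqref{vM}, $a_x=\frac12w_{\psi\psi}$. By interior
regularity, $a$ is smooth for $x,\psi>0$. The Blasius solution corresponds to
$a_*=A(\xi)$ and $w_*=a_*^2$, where $A(f(z))=f'(z)$. We note that
\begin{equation}\label{Bmom}
\int_0^\infty\xi(1-A)\,d\xi=\int_0^\infty ff'(1-f')
=\frac12\int_0^\infty f^2f''=\int_0^\infty f'f''=\frac12 .
\end{equation}

\begin{lemma}\label{apriori}
Solutions that are ordered at $x=0$, as functions of $\psi$, remain ordered.
Moreover $a\asymp\omega_0^{1/2}$, and $a$ is admissible on $x\ge x_1$ for every
$x_1>0$.
\end{lemma}

\begin{proof}
For two solutions, Kato's inequality gives
$\p_x(a_1-a_2)_+\le\frac12\p_\psi^2(w_1-w_2)_+$. Test this with
$\psi e^{-\psi}\vartheta(\psi/r)$ and let $r\to0$. The cutoff errors vanish,
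because $w_1-w_2\to0$ at the wall. We have $(\psi e^{-\psi})''\le\psi e^{-\psi}$
and $(w_1-w_2)_+\lesssim(a_1-a_2)_+$. Gronwall's lemma now gives the first claim.

The functions $\lambda A(\psi/\sqrt{1+\lambda x})$ are solutions. Comparison with
them, for small and for large $\lambda$, gives $a\asymp\omega_0^{1/2}$. For the
last claim, rescale as in Corollary \ref{reg}. Apply Lemma \ref{wall}(ii) with
$H=0$ near the wall, and the H\"older and Schauder estimates elsewhere.
\end{proof}

The next lemma transfers estimates to physical variables. Write $u_\sharp$,
$a_\sharp$, $w_\sharp$ for the Blasius solution with some origin $x_0$, and assume
that $x+x_0\asymp t$.

\begin{lemma}\label{transfer}
If $|w-w_\sharp|\le K\omega_0$ at some $x$, then $|u^0-u_\sharp|\lesssim K$ there.
If $w-w_\sharp=\cO(t^{-\lambda}\omega_M)$ with $\lambda\ge0$ and $M\ge2$, then for
all $j,k$
\[
|\p_x^k\p_y^j(u^0-u_\sharp)|\lesssim t^{-\lambda-k-j/2}\langle z\rangle^{-M}.
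\]
\end{lemma}

\begin{proof}
Put $d=\int_0^\psi(a^{-1}-a_\sharp^{-1})$. At $\psi=\Psi(x,y)$ we have
$a_\sharp=u_\sharp(x,y-d)$ and $y-d\asymp y$. Therefore
\[
u^0-u_\sharp=\frac{w-w_\sharp}{a+a_\sharp}
-d\int_0^1\p_yu_\sharp(x,y-\theta d)\,d\theta .
\]
In the first case $|d|\lesssim Ky$, and $y\,\p_yu_\sharp$ is bounded. In the
second case Lemma \ref{change} applies, and $d=\cO(t^{1/2-\lambda}\min(z,1))$.
Thus $u^0-u_\sharp=\cO(t^{-\lambda}\min(z,z^{-M}))$, which is the claim for
$z\ge1$.

For $z\le1$, this controls all $x$-derivatives and two $y$-derivatives of $\Psi$
and of $\phi=\int_0^y(u^0-u_\sharp)$. The other derivatives follow by induction,
first from \eqref{Pr} and then from
$\phi_{yyy}=u^0\phi_{xy}+\phi_y\p_xu_\sharp+v^0\phi_{yy}-\phi_x\p_yu_\sharp$.
\end{proof}

Assume now that $\int y|1-U^0|\,dy<\infty$. Equivalently,
$\int\psi|1-a(0,\psi)|\,d\psi<\infty$. Define
\begin{equation}\label{Zdef}
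Z(x,\psi)=\int_0^\infty\min(\psi,\psi')\,(a_*-a)(0,\psi')\,d\psi'
+\frac12\int_0^x(w-w_*)(x',\psi)\,dx' .
\end{equation}
Since $a$ and $a_*$ solve the same equation,
\begin{equation}\label{Zeq}
Z_{\psi\psi}=a-a_*,\qquad Z_x=\tfrac12(w-w_*),\qquad
\cH_{(a+a_*)/2}Z=0 .
\end{equation}
On each strip, $|Z|\lesssim\min(\psi,1)$. Note that
$x_0=2\int\psi(1-a(0,\psi))\,d\psi$. So \eqref{Bmom} and dominated convergence give
\[
Z(x,\infty)=Z_\infty:=\tfrac12(x_0-1).
\]

\begin{lemma}\label{rate1}
If $|1-U^0|\lesssim y^{-M-2}$ with $M\ge2$, then
$|Z-Z_\infty\vartheta(\xi)|\lesssim\omega_M$. Moreover
$w-w_*=\cO(t^{-1}\omega_M)$ for $x\ge1$.
\end{lemma}

\begin{proof}
We have
$Z_\infty-Z(0,\psi)=\int_\psi^\infty(\psi'-\psi)(a_*-a)(0,\psi')\,d\psi'
=O(\psi^{-M})$, so the first bound holds at $x=0$. The operator in \eqref{Zeq}
maps $\vartheta(\xi)$ to a function of size $t^{-1}$ supported in $1\le\xi\le2$.
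Lemma \ref{barrier}, with $\nu=0$, therefore propagates the bound. For the second
claim, apply Corollary \ref{reg} to $Z-Z_\infty\vartheta$ and use $w-w_*=2Z_x$.
\end{proof}

\begin{proposition}\label{zero}
Under the hypotheses of Theorem \ref{main}, $u^0\asymp\min(z,1)$ and \eqref{m0}
holds.
\end{proposition}

\begin{proof}
Compatibility implies $\p_y^2U^0=O(y^2)$, so $U^0$ is an Oleinik datum. By
Lemmas \ref{transfer} and \ref{rate1}, it remains to prove that
$w-w_*=\cO(\omega_M)$ on $0\le x\le1$ for every $M$.

Let $\Psi^{\rm app}$ be given by Lemma \ref{Borel}. For small $|x|$ its
$y$-derivative is comparable to $\min(y,1)$, so it has a von Mises function
$w^{\rm app}$. By \eqref{vM} and Lemma \ref{change}, $w^{\rm app}$ solves
$\cP w=H$, with $a=\sqrt w$ and a source
$H=\cO(\psi^{-1/2}\langle\psi\rangle^{-M})$ that vanishes to infinite order at
$x=0$.

For $\psi>0$ the true solution $w$ is smooth up to $x=0$, because the equation is
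nondegenerate there and the datum is smooth. Its $x$-derivatives at $x=0$ are
determined by the equation, so they agree with those of $w^{\rm app}$. Extend $w$
to small $x<0$ by $w^{\rm app}$. The extension is smooth for $\psi>0$ and solves
$\cP w=H\one_{x<0}$. Lemma \ref{wall}(ii) and interior estimates show that $a$ is
admissible across $x=0$. Lemma \ref{barrier} gives
$|w-\vartheta(\xi)|\lesssim\omega_M$. Corollary \ref{reg} then gives
$w-\vartheta(\xi)=\cO(\omega_M)$ on $[0,1]$, as required.
\end{proof}

For Theorem \ref{lead}(c) we need an eigenfunction of
$\cA=A\p_\xi^2+\frac\xi2\p_\xi$.

\begin{lemma}\label{eigen}
We have $0<\mu<1$. There is a positive solution of $-\cA B=\mu B$ on $(0,\infty)$
with $B\asymp\xi$ near $0$ and $B\lesssim e^{-\xi}$.
\end{lemma}

\begin{proof}
Let $\rho=1/f''$, regarded as a function of $\xi=f(z)$. Then
$\rho'=\xi\rho/(2A)$, so $\cA B=A\rho^{-1}(\rho B')'$. The quotient in
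\eqref{constants} equals $\int\rho(B')^2d\xi\big/\int\rho B^2A^{-1}d\xi$. Since
$(\xi\rho)'\ge\xi^2\rho/2$, integration by parts gives
$\int\xi^2\rho B^2\le16\int\rho(B')^2$. By Cauchy--Schwarz,
\[
B(\xi)^2\lesssim\min\Big(\xi,\int_\xi^\infty\rho^{-1}\Big)\int\rho(B')^2 .
\]
Hence the completion of $C_c^\infty$ in the energy norm embeds compactly into
$L^2(\rho A^{-1}d\xi)$. So $\mu>0$ and there is a positive minimizer $B$, which
has Gaussian decay. By the equation, $\rho B'$ is decreasing and continuous up to
$0$. This forces $0<B'(0)<\infty$.

Finally, take $B_0=ff''$. We have $\p_\xi B_0=f''(1-f^2/(2f'))$, and therefore
\[
-\cA B_0=B_0-\frac{B_0^2}{2(f')^2}<B_0 .
\]
Using $B_0$ as a test function gives $\mu<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lead}]
(a) Put $\tau=x+x_0$ and $X=1+|x_0|$. For $x\ge X$ define
\[
Z^\sharp=Z-\frac12\int_t^\tau A(\psi/\sqrt s)^2\,ds .
\]
Then \eqref{Zeq} holds with $Z^\sharp,a_\sharp,w_\sharp$ in place of $Z,a_*,w_*$.
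Moreover $Z^\sharp(X,\psi)$ is $O(\psi)$, and tends to
$Z_\infty-\frac12(x_0-1)=0$ as $\psi\to\infty$. So for each $\kappa>0$ we have
$|Z^\sharp|\le\kappa+C_\kappa\omega_1$ at $x=X$. By Lemma \ref{barrier},
$|Z^\sharp|\le\kappa+C_\kappa't^{-\nu_0}$ for $x\ge X$. Thus
$\sup_\psi|Z^\sharp|\to0$. Corollary \ref{reg} gives
$|w-w_\sharp|\le o(t^{-1})\,\omega_0$, and Lemma \ref{transfer} concludes the
proof.

(b) Suppose that $U^0\le1$ near infinity. Let $a^{(n)}$ be the solution with datum
$1-\chi(\psi/n)(1-a(0,\psi))$, and let $u^{(n)}$ be the corresponding velocity.
For large $n$ we have $a\le a^{(n)}$, and the origin $x_0^{(n)}$ tends to
$+\infty$. Fix $x$, and take the value of $\psi$ at which $u^{(n)}$ has height
$\sqrt t$. The height $y=\int_0^\psi a^{-1}$ of $u^0$ is then at least $\sqrt t$.
Since $u_*$ is increasing in $y$, part (a) gives
\[
(u_*-u^0)(x,y)\ge(u_*-u^{(n)})(x,\sqrt t)
=\frac{(x_0^{(n)}-1)f''(1)}{2t}+o(t^{-1}).
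\]
Let $x\to\infty$ and then $n\to\infty$. If $U^0\ge1$ near infinity, all
inequalities are reversed and $x_0^{(n)}\to-\infty$.

(c) Lemma \ref{rate1}, with $M=2$, gives $|Z^\sharp|\lesssim\omega_2$ at $x=X$,
and $|w-w_\sharp|\lesssim t^{-1}\omega_2$ for $x\ge X$. Hence
\begin{equation}\label{square}
\cH_{a_\sharp}Z^\sharp=\tfrac12(a-a_\sharp)^2=O(t^{-2}\omega_2).
\end{equation}
Fix $\nu\in(\mu,1)$. Let $b$ be smooth and positive on $(0,\infty)$, equal to $\xi$
near $0$ and to $\xi^{-2}$ near infinity. For large $\xi$ we have
$-\nu b-\cA b=(1-\nu)\xi^{-2}+O(\xi^{-4})$, and near $0$ this expression is
$O(\xi)$. So $-\nu b-\cA b\ge c\,\omega_2-CB$ everywhere. Evaluate $B$, $b$ and
$\omega_2$ at $\psi/\sqrt\tau$, and set
\[
W=K(2\tau^{-\mu}-\tau^{-\nu})B+\tau^{-\nu}b,\qquad K=\frac C{\nu-\mu}.
\]
Then $\cH_{a_\sharp}W\ge c\,\tau^{-1-\nu}\omega_2$ and $W\ge\tau^{-\nu}b$. By
comparison, $|Z^\sharp|\lesssim W\lesssim t^{-\mu}\omega_2$. Apply
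Corollary \ref{reg} to the equation $\cH_{(a+a_\sharp)/2}Z^\sharp=0$. It gives
$w-w_\sharp=\cO(t^{-1-\mu}\omega_2)$ for large $x$, and Lemma \ref{transfer}
proves the upper bound.

For optimality, let $\varphi$ be smooth and positive on $(0,\infty)$, equal to
$\psi$ near $0$ and to $e^{-\psi}$ near infinity. Take
$a(0,\cdot)=A+\kappa\varphi''$ with $\kappa>0$ small. This datum agrees with
Blasius near the wall, so it satisfies the hypotheses of Theorem \ref{main}. It
has $Z(0,\cdot)=\kappa\varphi\gtrsim B$ and $x_0=1$. The right side of
\eqref{square} is nonnegative, so $Z\gtrsim t^{-\mu}B(\xi)$. The upper bound shows
that $Z\to0$ as $x\to\infty$. Therefore
\[
t^{-\mu}\lesssim Z(x,\sqrt t)\le\frac12\int_x^\infty\|w-w_*\|_{L^\infty_\psi}\,dx' .
\]
It remains to check that
$\|w-w_*\|_{L^\infty_\psi}\lesssim\|u^0-u_*\|_{L^\infty_y}$. Write
\[
(w-w_*)(x,\Psi)=(u^0)^2-u_*^2+w_*(x,\Psi_*)-w_*(x,\Psi).
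\]
We have $|\Psi-\Psi_*|\le y\|u^0-u_*\|_{L^\infty_y}$. Also
$y|\p_\psi w_*|\lesssim1$ between $\Psi$ and $\Psi_*$, since these are comparable.
The claim follows.
\end{proof}

\section{Higher Prandtl Layers, $i=1,\dots,N$}\label{s:ind}

We prove \eqref{mi} and \eqref{mE} by induction. Suppose that both hold for all
indices $1\le n<i$. Together with Proposition \ref{zero}, this gives
\begin{equation}\label{ind}
\begin{gathered}
u^0_p\in\cS^0,\qquad v^0_p\in\cS^{-1/2},\qquad
g_1-\tfrac\beta2t^{-1/2}\in\cT^{-3/2},\\
u^n_p\in\cS^{-1+\eta},\qquad v^n_p\in\cS^{-3/2+\eta},\qquad
g_{n+1}\in\cT^{-3/2+\eta}\qquad(1\le n<i).
\end{gathered}
\end{equation}
By Lemma \ref{Euler}, \eqref{mE} holds for the index $i$ as well. In particular
\begin{equation}\label{trace}
e_n-m_nt^{-1}\in\cT^{-3/2+\eta}\qquad(1\le n\le i).
\end{equation}
This includes $n=1$, because the term $\ii\beta/(2\sqrt{t+\ii Y})$ is imaginary on
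the wall.

\subsection{Estimates on the Forcing}

We use the notation of Appendix \ref{app}.

\begin{lemma}\label{forcing}
We have $F_i\in\cS^{-2}$ and
$\displaystyle\int_0^\infty\Psi F_i\,dy-\one_{i=2}\frac\Gamma{2t}\in\cT^{-3/2}$.
\end{lemma}

\begin{proof}
By \eqref{Fi}, $F_1=0$. Let $i\ge2$.

\emph{Step 1: power counting.} The first Euler layer lies in $\cE^{-1/2}$, and the
others lie in $\cE^{-1}$. Each factor $y\,\p_Y$ in \eqref{Taylor} lowers the degree
by $\frac12$. Hence
\[
\sU_2^\circ\in\cM^{-1},\quad\sV_2^\circ\in\cM^{-3/2},\qquad
\sU_n^\circ\in\cM^{-3/2},\quad\sV_n^\circ\in\cM^{-2}\quad(3\le n\le i).
\]
With \eqref{ind} and \eqref{trace}, we get $\sU_n\in\cM^{-1}$ and
$\sV_n\in\cM^{-3/2+\eta}$ for $1\le n<i$.

So the horizontal and vertical velocities have degrees $0$ and $-\frac12$ at order
zero, and each factor of positive order gains $t^{-1+\eta}$. It follows that
$\Pi_0\in\cS^{-3/2}$, and that $\Pi_n\in\cS^{-5/2+\eta}$ for $1\le n\le i-2$. The
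sum over $n$ in \eqref{Fi} lies in $\cS^{-3+2\eta}\subset\cS^{-5/2}$. For $i\ge3$,
the remaining terms of \eqref{Fi} lie in $\cS^{-5/2}$ too. This proves the lemma
for $i\ne2$.

\emph{Step 2: the leading part of $F_2$.} Modulo $\cS^{-5/2}$,
\[
-F_2=yg_1'\,\p_xu^0_p+yg_1''\,u^0_p-\tfrac12y^2g_1''\,\p_yu^0_p+g_1'v^0_p
+\p_xp_2-\p_x^2u^0_p .
\]
By \eqref{m0}, replacing the leading layer by Blasius causes an error in
$\cS^{-3}$. For Blasius, $g_1=\frac\beta2t^{-1/2}$, and \eqref{Pi} gives
$\Pi_0=-t^{-3/2}P_*'(z)$ and $p_2=t^{-1}P_*(z)$, where
\[
P_*=\tfrac14(fq-\beta z+\beta^2)+\tfrac12zf'',\qquad
P_*'=\tfrac14(f'q-\beta)+\tfrac12f''.
\]
Thus $F_2-t^{-2}F_*(z)\in\cS^{-5/2}$, with
\[
-F_*=\tfrac\beta8z^2f''+\tfrac{3\beta}8z(f'-1)-\tfrac{3\beta}{16}z^2f''
+\tfrac\beta8(\beta-q)-P_*-\tfrac z2P_*'-\tfrac34zf''+\tfrac18z^2ff''.
\]
Collecting terms,
\begin{equation}\label{Fstar}
8F_*=(\beta^2-q^2)
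-\Big[(\beta-q)(2zf'+f)-\tfrac\beta2z^2f''-12zf''+z^2ff''\Big].
\end{equation}

\emph{Step 3: the moment.} Write $E[\varphi]=\int_0^\infty\varphi f''$. The Blasius
equation gives $E[f\varphi]=2E[\varphi']$ whenever $\varphi(0)=0$. Since $q'=zf''$,
we have $E[z]=\beta$ and $E[zq]=\beta^2/2$. Hence
\[
E[zf]=2,\qquad E[z^2f]=4\beta,\qquad E[z^2f']=\tfrac12\beta^2+2,\qquad
E[z^2f^2]=12+\beta^2 .
\]
Also $\int f(\beta-q)(2zf'+f)=\int(\beta-q)(zf^2)'=E[z^2f^2]$. So the integral of
$f$ times the bracket in \eqref{Fstar} is
\[
2(12+\beta^2)-2\beta^2-24=0 .
\]
Therefore $\int fF_*=\Gamma/2$. Since $\Psi-\Psi_*\in\cM^{-1/2}$, the lemma follows.
\end{proof}

\subsection{Closing the Induction}

Write $\Phi^i=e_i\Psi+\phi$. By \eqref{layer} and \eqref{modes},
\[
\cL\phi=\tilde F:=F_i+e_i'\big(1-(u^0)^2+\Psi u^0_y\big)-e_iu^0_{yy}\in\cS^{-2}.
\]
The function $\phi$ has homogeneous wall conditions. Its datum
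$\phi_y(0,\cdot)=U^i+e_i(0)(1-U^0)$ is Schwartz and compatible. By \eqref{m0} and
\eqref{Bmom}, modulo $\cT^0$,
\[
\int_0^\infty\Psi\big(1-(u^0)^2+\Psi u^0_y\big)\,dy
=t\int_0^\infty f\big(1-(f')^2+ff''\big)=\big(J+\tfrac32\big)t .
\]
Combine this with \eqref{half}, \eqref{trace} and Lemma \ref{forcing}. Modulo
$\cT^{-3/2+\eta}$, we obtain
\[
\int_0^\infty\Psi\tilde F\,dy
=\frac1t\Big(\frac\Gamma2\one_{i=2}-\big(J+\tfrac32\big)m_i+\tfrac12m_i\Big)
=-\frac{c_i}{2t}.
\]
Proposition \ref{linear} now gives a unique solution $\phi$, with
$\phi_y-\sigma u^0_x\in\cS^{-1}$ and $\sigma-c_i\log t\in\cT^0$. We have
$u^i_p=e_iu^0_p+\phi_y$, where $e_iu^0_p\in\cS^{-1}$. Moreover
$(\log t)\,\p_x(u^0-u_*)\in\cS^{-1}$. This proves the first part of \eqref{mi}.
The second part follows by applying $\int_y^\infty\p_x$, and the induction is
complete.

\section{Final Prandtl Layer and the Remainder}\label{s:fin}

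It remains to cancel $v^N_p$ at the wall. Let
$d_N=-\int_0^\infty u^N_p\,dy\in\cT^{-1/2+\eta}$, so that
$d_N'=-v^N_p(\cdot,0)=:g_{N+1}$. Define
\[
\mathbf c=[u^c,v^c]=[-\p_Y,\p_x]\big(d_N(x)\chi(Y/t)\big).
\]
This field is divergence free, lies in $\cE^{-3/2+\eta}$, and is supported in
$Y\le2t$. It equals $[0,g_{N+1}]$ for $Y\le t$. Hence \eqref{expansion} is
divergence free and vanishes at the wall.

\begin{proof}[Proof of Theorem \ref{main}]
Only \eqref{mR} is left. We use the decomposition of Appendix \ref{app}.

The outer flow $\mathbf u_E+\delta^{N+1}\mathbf c$, with pressure $P_E$, has the
error
\[
\delta^{N+1}\big(\mathbf u_E\cdot\nabla\mathbf c+\mathbf c\cdot\nabla\mathbf u_E
+\delta^{N+1}\mathbf c\cdot\nabla\mathbf c-\eps\Delta\mathbf c\big)
\in\delta^{N+1}\cE^{-5/2+\eta}
\]
in \eqref{NS}. This error is supported in $Y\le2t$. Its two components are the
outer contributions to $F_R$ and $\sqrt\eps\,G_R$. They satisfy \eqref{mR},
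because $\p_y=\delta\p_Y$ and $\delta t^{-1}\le t^{-1/2}$.

By the choice of $p$, there is no other contribution to $G_R$. The other
contribution to $F_R$ is the expression $R$ in \eqref{R}. Taylor's formula and
$N\ge2$ give, uniformly in $\delta$,
\[
\sU-\sum_{n\le N}\delta^n\sU_n\in\delta^{N+1}\cM^{-3/2+\eta},\qquad
\sV-\sum_{n\le N}\delta^n\sV_n\in\delta^{N+1}\cM^{-2+\eta}.
\]
Indeed, the remainder for $u^1_E$ contains at least two factors $y\p_Y$, and those
for the later $u^n_E$ contain at least one. The remainders for $v^1_E$, for the
later $v^n_E$, and for $v^c$ contain at least three, two and one, respectively.
The power counting in Lemma \ref{forcing} then gives
\[
\Pi-\sum_{n\le N-2}\delta^n\Pi_n\in\delta^{N-1}\cS^{-5/2+\eta},\qquad
\p_x\Big(p-\sum_{n=2}^N\delta^np_n\Big)\in\delta^{N+1}\cS^{-3+\eta}.
\]
Insert these expansions into $R$. The coefficients of $\delta^0,\dots,\delta^N$
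vanish by \eqref{Pr} and \eqref{layer}. Every remaining term is $\delta^{N+1}$
times one of the following:
\begin{itemize}
\item a product of two factors of positive order, in $\cS^{-3+2\eta}$;
\item a product involving a Taylor remainder, in $\cS^{-5/2+\eta}$;
\item the pressure remainder, or a multiple of $\p_x^2u^{N-1}_p$ or
$\p_x^2u^N_p$, in $\cS^{-3+\eta}$.
\end{itemize}
All bounds are uniform in $\delta$. Thus $R\in\delta^{N+1}\cS^{-5/2+\eta}$, which
proves \eqref{mR}.
\end{proof}

\section{Background Profiles}\label{s:bg}

\begin{corollary}
For small $\eps$ we have $\bar u\asymp\min(z,1)$ on the whole quadrant. Uniformly
in $\eps$, the wall shear satisfies
\[
\bar u_y(x,0)=\frac{f''(0)}{\sqrt t}
-\frac{f''(0)}2\Big(\sum_{i=1}^N\eps^{i/2}c_i\Big)\frac{\log t}{t^{3/2}}
+O(t^{-3/2}).
\]
\end{corollary}

\begin{proof}
By Theorem \ref{main}, $|\bar u-u^0|\lesssim\delta t^{-1/2}$ and
$|\p_y(\bar u-u^0)|\lesssim\delta t^{-1}$. The difference vanishes at the wall, so
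the first claim follows from Proposition \ref{zero}. For the second claim,
differentiate \eqref{m0} and \eqref{mi} at $y=0$. The Euler layers contribute
$\sum_i\delta^{i+1}g_i'=O(t^{-3/2})$.
\end{proof}

If all fluxes vanish, the logarithmic term of $2\bar u_y(x,0)$ is
$f''(0)\Gamma\,\eps\,t^{-3/2}\log t$. Its coefficient $f''(0)\Gamma\approx0.551$
agrees with the formal result for the skin friction on a semi-infinite plate
\cite{Im,VD}.

\appendix

\section{Derivation of the Equations for the Layers}\label{app}

\subsection{Asymptotic Expansions}

The field $\mathbf u_E=(1,0)+\sum_{i=1}^N\delta^i(u^i_E,v^i_E)$ is divergence free
and irrotational. It therefore solves the equations in \eqref{NS} exactly, with
pressure $P_E=\frac12(1-|\mathbf u_E|^2)$. Let $(\sU,\delta\sV)$ be the value of
$\mathbf u_E+\delta^{N+1}\mathbf c$ at $(x,\delta y)$. Put
$u=\sum_{i=0}^N\delta^iu^i_p$ and $v=\sum_{i=0}^N\delta^iv^i_p$, so that
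$\bar u=\sU+u$ and $\bar v=\sV+v$. Write $\bar P=P_E+p$.

After the errors of the outer flow are subtracted, $F_R$ and $G_R$ become $R$ and
$\Pi+\delta^{-2}p_y$, where
\begin{align}
R&=(\sU+u)u_x+u\sU_x+(\sV+v)u_y+v\sU_y+p_x-u_{yy}-\delta^2u_{xx},\label{R}\\
\Pi&=(\sU+u)v_x+u\sV_x+(\sV+v)v_y+v\sV_y-v_{yy}-\delta^2v_{xx}.\label{Pi}
\end{align}
We choose $p=\delta^2\int_y^\infty\Pi$.

The Taylor coefficients of $\sU$ and $\sV$ in $\delta$ are $\sU_0=1$, $\sV_0=g_1$
and, for $1\le n\le N$,
\[
\sU_n=e_n+\sU_n^\circ,\qquad \sV_n=g_{n+1}-ye_n'+\sV_n^\circ,
\]
where
\begin{equation}\label{Taylor}
\sU_n^\circ=\sum_{k=1}^{n-1}\frac{y^k}{k!}\p_Y^ku_E^{n-k}(x,0),\qquad
\sV_n^\circ=\sum_{k=2}^{n}\frac{y^k}{k!}\p_Y^kv_E^{n+1-k}(x,0).
\end{equation}
Thus $\sU_1^\circ=\sV_1^\circ=0$. The Cauchy--Riemann equations give
$\sU_2^\circ=yg_1'$ and $\sV_2^\circ=-\frac12y^2g_1''$. Let $\Pi_n$ be the
coefficient of $\delta^n$ in $\Pi$. It involves only layers of order at most $n$,
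together with $g_{n+1}$. Put $p_i=\int_y^\infty\Pi_{i-2}$ for $i\ge2$.

The coefficient of $\delta^0$ in $R$ gives \eqref{Pr}, because $v^0=g_1+v^0_p$.
For $1\le i\le N$ we have $\Phi^i_y=u^i_p+e_i$ and
$-\Phi^i_x=v^i_p+g_{i+1}-ye_i'$. So the coefficient of $\delta^i$ in $R$ is
$\cL\Phi^i-e_i'-F_i$, where $F_1=0$ and, for $i\ge2$,
\begin{equation}\label{Fi}
\begin{aligned}
-F_i={}&\sum_{n=1}^{i-1}\Big[(\sU_n+u^n_p)\p_xu^{i-n}_p+u^{i-n}_p\p_x\sU_n
+(\sV_n+v^n_p)\p_yu^{i-n}_p+v^{i-n}_p\p_y\sU_n\Big]\\
&+\sU_i^\circ\p_xu^0_p+u^0_p\p_x\sU_i^\circ+\sV_i^\circ\p_yu^0_p
+v^0_p\p_y\sU_i^\circ+\p_xp_i-\p_x^2u^{i-2}_p .
\end{aligned}
\end{equation}

\subsection{Euler Layers}

\begin{lemma}\label{Euler}
Let $0<\eta\le\frac14$. If
$g_i-\one_{i=1}\frac\beta2t^{-1/2}\in\cT^{-3/2+\eta}$ on $x\ge0$, then
\eqref{flux} converges and \eqref{mE} holds.
\end{lemma}

\begin{proof}
Put $\zeta=t+\ii Y$, and use $1+s$ as the new variable $s$. The Cauchy integral of
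$\one_{s>0}\,\beta/(2\sqrt s)$ is $-\ii\beta/(2\sqrt\zeta)$. Let $G(s)$ be the
integrand in \eqref{flux}. It is integrable, vanishes near $-\infty$, and is smooth
for $s>0$. The left side of \eqref{mE} equals
\[
\frac1\pi\int G(s)\Big(\frac1{\zeta-s}-\frac1\zeta\Big)\,ds
=\frac1\pi\int\frac{s\,G(s)}{\zeta(\zeta-s)}\,ds .
\]
This is smooth on the closed quadrant. For $|\zeta|\approx r$ large, split $G$
smoothly into pieces supported in $|s|\le r/2$, in $s\ge2r$, and in
$r/4\le s\le4r$. The first piece contributes
$O(r^{-2}\int_{|s|\le r}|sG|)$ and the second $O(r^{-1}\int_r^\infty|G|)$. Both
are $O(r^{-3/2+\eta})$, and each derivative gains $r^{-1}$.

After rescaling by $r$, the third piece is $r^{-3/2+\eta}$ times a member of a
bounded subset of $C_c^\infty$. The Cauchy integrals of such functions are
uniformly smooth up to the real axis. So this piece obeys the same bounds.
\end{proof}

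\subsection{Prandtl Layers}

\begin{definition}\label{compat}
A datum for \eqref{Pr}, for \eqref{layer}, or for $\cL\phi=F$ is
\emph{compatible} if the following holds. There is a formal power series in
$(x,y)$ at the corner that solves the equation and the wall conditions, and whose
restriction to $x=0$ has the Taylor series prescribed by the datum.
\end{definition}

This condition is necessary for the solution to be smooth at the corner, and it
does not restrict the datum away from $y=0$. Compatible data exist at every stage
of the construction. Indeed, each equation can be solved for the third
$y$-derivative. So any formal series in $x$ for the second $y$-derivative on the
wall generates a formal solution. Borel's lemma then provides data with the
resulting Taylor series.

\begin{lemma}\label{Borel}
Consider \eqref{Pr} under the hypotheses of Theorem \ref{main}, or $\cL\phi=F$
under those of Proposition \ref{linear}. There is a smooth function on
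$\mathbb R\times[0,\infty)$ that has the given datum, satisfies the wall
conditions, and solves the equation to infinite order at $x=0$. Its
$y$-derivative, minus $1$ in the case of \eqref{Pr}, is Schwartz in $y$, smoothly
in $x$.
\end{lemma}

\begin{proof}
Let $\phi_k$ denote the desired $k$-th $x$-derivative at $x=0$. For either
problem, the equation differentiated $k$ times reads
\[
(U^0)^2\,\p_y(\phi_{k+1}/U^0)=R_k ,
\]
where $R_k$ is a Schwartz function determined by $\phi_0,\dots,\phi_k$. Suppose
that these have the Taylor series of the formal solution. Then $R_k=O(y^2)$,
because the formal series for $\phi_{k+1}$ is $O(y^2)$. Set
\[
\phi_{k+1}=U^0\int_0^yR_k/(U^0)^2 .
\]
This function is smooth and $O(y^2)$, and its derivative is Schwartz. It has the
required Taylor series, since the displayed equation has only one formal solution
that is $O(y^2)$. To finish, apply Borel's lemma to the functions $\p_y\phi_k$,
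$k\ge1$, in the space of Schwartz functions vanishing at $0$, and integrate in $y$.
\end{proof}

\end{document}
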